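# Classification of lump and lump–solitary wave solutions of a generalized (3+1)-dimensional variable-coefficient nonlinear-wave equation in liquid with gas bubbles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A generalized (3+1)-dimensional nonlinear-wave equation for a liquid with gas bubbles is considered, with five independent time-dependent coefficients. We prove that lumps, of any degree, exist if and only if two explicit relations hold between the coefficients and their integrals. Every lump is a solution of the two-dimensional KP-I equation carried on a plane or quadric front, so none is localized in all three directions. The same reduction is proved for interactions of lumps with any number of solitary waves. The linear constraint known for this equation is the case of a plane front. Curved fronts give lumps and interaction solutions for coefficients that admit no quadratic lump.

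## 1 Introduction

Nonlinear partial differential equations describe waves in fluids, plasmas and many other media. Their rational solutions, the lumps, are usually found by inserting a test function into a bilinear form. This produces examples, but it does not tell us which solutions have been missed.

Three-dimensional waves in a liquid with gas bubbles are modelled by equations of Kadomtsev–Petviashvili (KP) type [1], such as
$$[4u_t+4uu_x+u_{xxx}-4u_x]_x+3(u_{yy}+u_{zz})=0. \tag{1}$$

For an inhomogeneous medium one considers instead
$$\alpha(t)u_x^2+\alpha(t)uu_{xx}+\beta(t)u_{xxxx}+\gamma(t)u_{xx}+\delta(t)u_{yy}+\varrho(t)u_{zz}+u_{xt}=0. \tag{2}$$
Deng and Gao [2] obtained its bilinear form, solitons and periodic waves. Liu, Zhu, He and Wu [3] found quadratic lumps and their interactions with one and two solitary waves. Their nonlinear families require $\alpha=\beta$ and a constant linear relation between $\beta$, $\delta$ and $\varrho$. Later work gave rogue waves up to third order [4], and solutions with two lumps or with a lump and three solitary waves [5]. For constant coefficients, Ma and Zhou [6] proved that no quadratic function gives a lump localized in three space dimensions. To our knowledge, it has not been determined which coefficients in Eq. (2) admit lumps, or what form those lumps can take. We settle both questions, with no bound on the degree.

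The proof studies the complex poles of $u$, in the spirit of [7]. It starts from the Painlevé expansion [8]. A failed compatibility condition in this expansion restricts the pole surfaces, as observed in [9] for the spherical KP equation. Here the restriction is a Monge–Ampère equation, which we linearize by the classical partial Legendre transformation (cf. [10]). Changes of variables with a quadratic phase are known for two-dimensional KP equations [11,12], and the sufficiency part of our result is of that kind. The main new point is necessity.

Section 2 proves a general reduction theorem. Section 3 applies it to lumps, and Section 4 to interactions between lumps and solitary waves. Section 5 concludes.

## 2 Branched solutions of Eq. (2)

Throughout, the coefficients are real analytic on an open interval $J$, with $\alpha\beta\ne0$ on $J$ and $\delta\varrho\not\equiv0$. Write $\mathbf x=(x,y,z)$ and $\mathbf y=(y,z)^{\mathsf T}$. We set
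$$u=\frac{\beta}{\alpha}\,v,\qquad v=12(\ln\xi)_{xx}, \tag{3}$$
and suppose
$$\xi=P_0+\sum_{i=1}^{n}P_i\,e^{R_i},\qquad R_i=k_i(t)x+r_i(y,z,t),\qquad n\ge0. \tag{4}$$
The $P_i$ and $r_i$ are polynomials of any degree in the space variables, with complex coefficients analytic in $t$. The polynomial $P_0$ is monic in $x$, the $k_i$ have no zeros, and the $R_i$ are distinct and vanish at $\mathbf x=0$. Up to a constant factor, the solutions of [3] have this form. We call $\xi$ a solution if (3) solves Eq. (2). No bilinear form is assumed.

We shall often use the standard fact that exponentials of polynomials with nonconstant differences are linearly independent over the polynomials.

A *phase shift* multiplies each $P_i$, $i\geq1$, by the constant $\exp R_i(\mathbf a,t_1)$, where $\mathbf a\in\mathbb C^3$ and $t_1\in J$. It maps solutions to solutions. Indeed, Eq. (2) multiplied by $\xi^6$ is a homogeneous differential polynomial in $\xi$. The coefficient of each exponential $e^R$ in it vanishes, and the shift multiplies that coefficient by $\exp R(\mathbf a,t_1)$.

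We call $\xi$ *branched* if, after some phase shift, $\xi$ and $\xi_x$ have a common zero in $\mathbb C^3$ for uncountably many $t\in J$. Sections 3 and 4 show that this is automatic for lumps and for the usual interaction solutions.

Fix $t_0\in J$ and put
$$T=\int_{t_0}^t\beta\,dt,\qquad \Gamma_1=\int_{t_0}^t\delta\,dt,\qquad \Gamma_2=\int_{t_0}^t\varrho\,dt,\qquad \Gamma=\operatorname{diag}(\Gamma_1,\Gamma_2).$$
Take a real constant matrix $M=\begin{pmatrix}m_1&m_2\\m_2&m_3\end{pmatrix}$, real constant vectors $\boldsymbol\ell=(l_1,l_2)^{\mathsf T}$ and $\mathbf g$, and a sign $\epsilon=\pm1$. The two relations in question are
$$\Delta:=1-m_1\Gamma_1-m_3\Gamma_2+(m_1m_3-m_2^2)\Gamma_1\Gamma_2=\left(\frac{\alpha(t)\beta(t_0)}{\alpha(t_0)\beta(t)}\right)^2, \tag{5}$$
$$l_1^2\Gamma_1+l_2^2\Gamma_2-(m_3l_1^2-2m_2l_1l_2+m_1l_2^2)\Gamma_1\Gamma_2=\epsilon\,T\Delta. \tag{6}$$
Note that $\Delta=\det(I-\Gamma M)$. With $\mathbf w=(I-\Gamma M)^{-1}(\mathbf y+2\Gamma\mathbf g)$, define
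$$X=x-\int_{t_0}^t\gamma\,dt-\mathbf g^{\mathsf T}(\mathbf y+\Gamma\mathbf g)-\tfrac14(\mathbf y+2\Gamma\mathbf g)^{\mathsf T}M\mathbf w,\qquad Y=\boldsymbol\ell^{\mathsf T}\mathbf w. \tag{7}$$

**Theorem 1.** *Let $\xi$ be a real branched solution of the form (4).*

*(i) On a subinterval of $J$ we have $\xi=F(X,Y,t)$ with $X=x-\phi$. Here $\phi$ and $Y$ are real polynomials in $y,z$ with coefficients analytic in $t$, $\deg\phi\le2$ and $\deg Y=1$.*

*(ii) Unless $\delta Y_y^2+\varrho Y_z^2\equiv0$ (the null case), the variables $X,Y$ can be taken in the form (7), with constants satisfying (5) and (6). Then, on all of $J$,*
$$u=\frac\beta\alpha\,U(X,Y,T),\qquad (U_T+UU_X+U_{XXX})_X+\epsilon\,U_{YY}=0. \tag{8}$$

*Conversely, if (5) and (6) hold, every solution $U$ of this KP equation gives a solution of Eq. (2).*

In the proofs we use $T$ as time and $x-\int\gamma\,dt$ as the first space variable. This replaces $(\alpha,\beta,\gamma,\delta,\varrho)$ by $(\alpha/\beta,1,0,\delta/\beta,\varrho/\beta)$ and leaves $\Gamma$ unchanged. So we assume $\beta=1$ and $\gamma=0$. Put
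$$G=\operatorname{diag}(\delta,\varrho),\quad \langle\mathbf a,\mathbf b\rangle=\mathbf a^{\mathsf T}G\mathbf b,\quad L=\delta\partial_y^2+\varrho\partial_z^2,\quad \nabla=(\partial_y,\partial_z)^{\mathsf T},\quad c=-\alpha'/\alpha .$$
Eq. (2) becomes
$$v_{xt}+cv_x+\left(v_{xx}+\tfrac12v^2\right)_{xx}+Lv=0. \tag{9}$$

The function $\xi$ is holomorphic on $\mathbb C^3\times\Omega$, where $\Omega$ is a complex neighbourhood of $J$. Since $P_0$ is monic and $k_i\ne0$, it does not vanish identically on any line parallel to the $x$-axis. A *sheet* is a holomorphic graph $x=q$ on which $\xi=0$ and $\xi_x\ne0$. We write
$$\Sigma_t=\{\mathbf x\in\mathbb C^3:\ \xi=\xi_x=0\}.$$
The next three lemmas hold for complex solutions.

**Lemma 1.** *For a sheet $q$, put $A=\langle\nabla q,\nabla q\rangle-q_t$, $B=Lq-c$ and $D=\partial_t-2\langle\nabla q,\nabla\rangle$. Then*
$$2B^2=DB+LA, \tag{10}$$
*or equivalently*
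$$4\delta\varrho\,(q_{yy}q_{zz}-q_{yz}^2)-(\delta'+4c\delta)q_{yy}-(\varrho'+4c\varrho)q_{zz}+c'+2c^2=0. \tag{11}$$

*Proof.* In the variables $(s,y,z,t)$ with $s=x-q$, Eq. (9) reads
$$W_{ss}+(D-B)v_s+Lv=0,\qquad W=v_{ss}+\tfrac12v^2+Av.$$
By (3), $v=-12s^{-2}+v_2+v_3s+v_4s^2+\cdots$. The coefficients of $s^{-2}$, $s^{-1}$ and $s^2$ in $W$ are $-12(v_2+A)$, $-12v_3$ and $(v_2+A)v_4+\frac12v_3^2$. The terms of order $s^{-4}$ and $s^{-3}$ in the equation therefore give
$$v_2=-A,\qquad v_3=-B. \tag{12}$$
The term of order $s^0$ gives $v_3^2+(D-B)v_3+Lv_2=0$, which is (10).

Let $H=\nabla^2q$ be the Hessian. Direct differentiation gives
$$DB+LA=\operatorname{tr}(G'H)-c'+2\operatorname{tr}(GHGH).$$
Since $(\operatorname{tr}GH)^2-\operatorname{tr}(GHGH)=2\delta\varrho\det H$, we obtain (11). ∎

**Lemma 2.** *For all $t\in\Omega$ outside a countable set, the lowest homogeneous part $\xi_0$ of the Taylor series of $\xi(\cdot,t)$ at any point has degree at most one in $x$.*

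*Proof.* Let $\mathcal A_m\subset\mathbb C^3\times\Omega$ be the analytic set on which all space derivatives of $\xi$ of order less than $m$ vanish. It is a countable union of connected complex submanifolds. On each of them the function $t$ has at most countably many critical values. Discard all these values, for all $m$.

At a remaining time, let $\xi$ vanish to order exactly $m\geq1$ at $\mathbf x_0$. A holomorphic curve $(\mathbf x(t),t)$ in $\mathcal A_m$ passes through this point. Differentiating along it shows that $\xi_t$ vanishes at $\mathbf x_0$ to order at least $m-1$.

Evaluate (9) at $\mathbf x_0+\lambda\mathbf x$, where $\xi_0(\mathbf x)\ne0$, and let $\lambda\to0$. The terms $v_{xt}$, $cv_x$ and $Lv$ are $O(\lambda^{-4})$. The order $\lambda^{-6}$ gives
$$\left(V_{xx}+\tfrac12V^2\right)_{xx}=0,\qquad V=12(\ln\xi_0)_{xx}.$$
If $\xi_0$ has degree $j$ in $x$, then $V=-12jx^{-2}+O(x^{-3})$ as $x\to\infty$, for generic $\mathbf y$. The left side is then $1440j(j-1)x^{-6}+O(x^{-7})$. Hence $j\le1$. ∎

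Call $t$ *good* if the conclusion of Lemma 2 holds and $\delta\varrho\ne0$. At a good time $\xi$ has no multiple factor. So $\Sigma_t$ is empty or of pure dimension one.

**Lemma 3.** *Let $t$ be good and $\Sigma_t\neq\emptyset$.*

*(a) Along each component of $\Sigma_t$, the point $\mathbf y$ runs over a straight line, and $x$ is a polynomial of degree at most two on that line.*

*(b) At this time some sheet has the form $q=\phi(\mathbf y)+Q(Y)$, where $\deg\phi\le2$, $Y$ is linear in $\mathbf y$, and $Q'''\not\equiv0$.*

*Proof.* Replace $x$ by $x-\frac12\mathbf y^{\mathsf T}K\mathbf y$, where
$$K=\frac{\operatorname{diag}(\varrho'+4c\varrho,\ \delta'+4c\delta)}{4\delta\varrho}.$$
By (11), all sheets now satisfy
$$\det\nabla^2q=-\kappa^2 \tag{13}$$
with the same complex constant $\kappa$. The conclusion of Lemma 2 is preserved. We may also make unimodular affine changes of $\mathbf y$, and subtract affine functions of $\mathbf y$ from $x$.

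(a) We show that each component $C$ of $\Sigma_t$ is a straight line in these coordinates. Near a generic point $P\in C$, write $C$ as $\eta=\eta_0(\sigma)$, $x=x_0(\sigma)$, where $(\eta,\sigma)$ are affine coordinates for $\mathbf y$. Put $h=\eta-\eta_0(\sigma)$.

By the Weierstrass preparation theorem, the zeros of $\xi$ near $P$ are the roots of a monic polynomial in $x$ of some degree $j\ge2$. Since $P$ is generic, the roots are distinct for $h\neq0$, and all equal $x_0(\sigma)$ for $h=0$. They are therefore holomorphic functions of $\sigma$ and of some root of $h$.

If all of them were $x_0(\sigma)+O(h)$, the lowest homogeneous part of $\xi$ at $P$ would have degree $j$ in $x$. This contradicts Lemma 2. So, after moving $P$ slightly, one root is
$$q=x_0(\sigma)+c_1(\sigma)h^\nu+\cdots,\qquad 0<\nu<1,\quad c_1\ne0.$$
In the variables $(h,\sigma)$, Eq. (13) reads
$$q_{hh}(q_{\sigma\sigma}-\eta_0''q_h)-q_{h\sigma}^2=-\kappa^2.$$
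The term of order $h^{2\nu-3}$ gives $\eta_0''=0$. The term of order $h^{\nu-2}$ then gives $x_0''=0$. This proves (a).

(b) Choose coordinates with $C=\{x=\eta=0\}$ and $\sigma=0$ at $P$. For the root just found, put
$$p=q_\eta,\qquad \psi(p,\sigma)=q-p\eta.$$
Since $p\sim\nu c_1\eta^{\nu-1}$, the function $\psi$ is holomorphic in $\sigma$ and in a root of $1/p$, and it vanishes at $p=\infty$. We have $\psi_p=-\eta$ and $\psi_\sigma=q_\sigma$, and (13) becomes
$$\psi_{\sigma\sigma}=\kappa^2\psi_{pp}.$$
Call a convergent power series in a root of $1/p$, without constant term, a *decaying series*. There are two cases.

- If $\kappa=0$, then $\psi=f_1(p)+\sigma f_2(p)$, where $f_1,f_2$ are decaying series.
- If $\kappa\ne0$, then $\psi=f_1(p+\kappa\sigma)+f_2(p-\kappa\sigma)$, where $f_1',f_2'$ are decaying series.

Let $\mathcal D$ be the universal cover of a region $|p|>r_0$ in which these series converge. The formulas continue $\psi$ to $\mathcal D\times\mathbb C$ in the first case and to $\mathcal D\times\mathcal D$ in the second. By the identity theorem, $\xi$ vanishes on the whole image of
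$$\Phi=(x,\eta,\sigma)=(\psi-p\psi_p,\ -\psi_p,\ \sigma).$$

Suppose that $f_2\equiv0$ in the first case, or that one of $f_1',f_2'$ vanishes identically in the second. Then $q_\sigma=\pm\kappa\eta$, so $q=\pm\kappa\eta\sigma+Q(\eta)$ with $Q\sim c_1\eta^\nu$. This is the assertion. We show that the remaining possibility leads to a contradiction.

In that event there is a holomorphic arc on which $\psi_{pp}=0$ and $\psi_{p\sigma}$ is not constant. In the first case take $\sigma=-f_1''(p)/f_2''(p)$, on which $\psi_{p\sigma}=f_2'(p)$. In the second case $f_1''$ and $f_2''$ are nonzero decaying series, so each takes every small nonzero value. Solve
$$f_1''(p+\kappa\sigma)=\omega,\qquad f_2''(p-\kappa\sigma)=-\omega$$
for $\omega$ near a small generic value. On this arc $\psi_{p\sigma}=2\kappa\omega$.

The map $\Phi$ sends the arc into $\Sigma_t$. To see this, suppose that an image point lay on a sheet $\tilde q$. The identity $dx=p\,d\eta+\psi_\sigma\,d\sigma$ would give $p=\tilde q_\eta$ nearby. Hence $1=-\tilde q_{\eta\eta}\psi_{pp}$, which is false on the arc.

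If $\sigma$ varies along the arc, the image is a curve in $\Sigma_t$ with nonconstant slope $d\eta/d\sigma=-\psi_{p\sigma}$. This contradicts (a).

If $\sigma=\sigma_1$ along the arc, then $\Phi_p=0$ there, and the image is a single point. Let $\xi_0$ be the lowest homogeneous part of $\xi$ at this point, and put $\chi(p)=\psi_\sigma(p,\sigma_1)$. Expanding $\xi\circ\Phi=0$ in $\sigma-\sigma_1$ gives
$$\xi_0(\chi-p\chi',\,-\chi',\,1)=0.$$
Now $\chi'$ is not constant, and $\xi_0$ has degree at most one in $x$. Hence $\chi-p\chi'=\mathcal R(-\chi')$ for a rational function $\mathcal R$. Differentiation gives $\mathcal R'(-\chi')=p$.

Continue these identities to $p=\infty$ along a path outside the discs $|p\pm\kappa\sigma_1|\le r_0$. Along it $\chi\to0$ and $p\chi'\to0$. So $\mathcal R$ is finite at $0$ while $\mathcal R'$ is unbounded near $0$. This is impossible for a rational function. ∎

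**Proof of Theorem 1.** For $X=x-\phi(\mathbf y,t)$, $Y$ affine in $\mathbf y$, and $v=V(X,Y,t)$, Eq. (9) becomes
$$V_{Xt}+\left(V_{XX}+\tfrac12V^2\right)_{XX}+aV_{XX}+bV_{XY}+\hat cV_X+dV_{YY}=0, \tag{14}$$
where
$$a=\langle\nabla\phi,\nabla\phi\rangle-\phi_t,\quad b=Y_t-2\langle\nabla\phi,\nabla Y\rangle,\quad \hat c=c-L\phi,\quad d=\langle\nabla Y,\nabla Y\rangle. \tag{15}$$
In Steps 1–3, $\xi$ denotes the phase-shifted solution, so $\Sigma_t\neq\emptyset$ for uncountably many real $t$.

*Step 1: dependence on time.* Countably many sheets $q(\mathbf y,t)$, defined on polydiscs, cover the simple zeros of $\xi$. So one of them has the form in Lemma 3(b) for uncountably many real times. Choose such a time that is an accumulation point of the others.

That form means that the vectors $\nabla q_{yy}$, $\nabla q_{yz}$, $\nabla q_{zz}$, taken at all points $\mathbf y$, are parallel and not all zero. Parallelism is expressed by the vanishing of holomorphic functions of $t$, so it holds on a disc around the chosen time. After interchanging $y$ and $z$ if necessary,
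$$q=\phi(\mathbf y,t)+Q(Y,t),\qquad Y=y+\lambda(t)z,\qquad \deg\phi\le2,\qquad Q_{YYY}\not\equiv0,$$
with all data holomorphic in $t$. We use the coordinates $X=x-\phi$, $Y$ and $Z=z$. For $(Y,t)$ in a small polydisc, $\xi$ vanishes on $X=Q$ for every $Z\in\mathbb C$, and this zero is simple at some fixed $Z=Z_1$.

*Step 2: at good times, $\xi_x\ne0$ on $X=Q$ for every $Z$.* Otherwise $\xi_x$ vanishes along a curve in this surface. The function $Y$ is not constant on the curve, because the zero is simple at $Z=Z_1$. By Lemma 3(a), $\mathbf y$ is affine in $Y$ along the curve and $x$ is at most quadratic in $Y$. Then $Q=x-\phi$ is at most quadratic, a contradiction.

*Step 3: $\xi$ does not depend on $Z$.* Regroup (4) as a finite sum
$$\xi=\sum_{\theta,m}e^{\theta}Z^mF_{\theta,m}(X,Y,t),\qquad F_{\theta,m}\not\equiv0,$$
where the $\theta(Y,Z,t)$ are distinct polynomials in $Y,Z$ divisible by $Z$. The exponent $\theta=0$ occurs, because $P_0$ cannot be cancelled. By linear independence, every $F_{\theta,m}$ vanishes on $X=Q$.

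Fix a generic $(Y,t)$ with $t$ good. By Step 2, the restriction of $\xi_x$ to $X=Q$ is a zero-free entire function of $Z$ of finite order. By Hadamard's theorem it is the exponential of a polynomial. Linear independence now shows that exactly one $F_{\theta,m}$ has a simple zero on $X=Q$, and that its index has the form $(\theta_*,0)$. All the others vanish there at least twice.

Let $Z\to\infty$ in a narrow sector around a generic ray. One exponent $\theta$ dominates in this sector, uniformly near the chosen $(Y,t)$. Let $m$ be the largest power of $Z$ that accompanies it, and put $V=12(\ln F_{\theta,m})_{XX}$. Away from the zeros of $F_{\theta,m}$,
$$v=V+O(1/Z).$$
By Cauchy's estimates, derivatives in $X,Y,t$ obey the same error bound, and each derivative in $Z$ gains a factor $1/Z$.

In the coordinates $(X,Y,Z,t)$, Eq. (9) is Eq. (14) for $v$, with the additional terms
$$\varrho\,(-2\phi_zv_{XZ}+2\lambda v_{YZ}+v_{ZZ})=O(1/Z).$$
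By (15),
$$a=a_2(t)Z^2+a_1(Y,t)Z+a_0(Y,t),\qquad b=b_1(t)Z+b_0(Y,t),$$
with $a_1$ affine in $Y$. Also $V=-12\mu(X-Q)^{-2}+O(1)$, where $\mu\ge1$ is the multiplicity of the zero of $F_{\theta,m}$. We compare powers of $Z$.

- The order $Z^2$ gives $a_2V_{XX}=0$, so $a_2=0$.
- The order $Z$ gives $a_1V_{XX}+b_1V_{XY}=0$. Its leading pole gives $a_1=b_1Q_Y$. Since $Q_Y$ is not affine in $Y$, we get $a_1=b_1=0$.
- The order $1$ shows that $V$ satisfies (14). Its leading pole gives $\mu(\mu-1)=0$, so $\mu=1$.

Thus the dominant index is $(\theta_*,0)$ on every generic ray. Any other exponent $\theta$ would satisfy $\operatorname{Re}(\theta-\theta_*)\to+\infty$ in some sector, which is a contradiction. So $\theta_*=0$ is the only exponent and $m=0$ the only power. Hence $\xi=F(X,Y,t)$. We have also shown that $a$ and $b$ do not depend on $Z$.

*Step 4: reality.* A vector field with polynomial coefficients annihilates (4) exactly when it annihilates each term. So the original solution and its phase shift are annihilated by the same such fields. One of them is
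$$\partial_Z=\partial_z-\lambda\partial_y+(\phi_z-\lambda\phi_y)\partial_x.$$
Hence the original solution is also a function of $X,Y,t$.

The original solution is real. So for real $t$ the conjugate field annihilates both solutions, and is tangent to the sheet $q$. This gives
$$(\lambda-\bar\lambda)Q_Y=(\partial_z-\bar\lambda\partial_y)(\bar\phi-\phi),$$
where $\bar\phi$ has conjugated coefficients. The right side is affine in $\mathbf y$. Therefore $\lambda$ is real and $\operatorname{Im}\phi$ is a polynomial in $Y$, which we absorb into $Q$. This proves (i).

*Step 5: normalization.* Assume $d\not\equiv0$, and pass to an interval on which $d\ne0$. The change $\phi\to\phi+r(Y,t)$ acts by
$$a\to a-br_Y+dr_Y^2-r_t,\qquad b\to b-2dr_Y,\qquad \hat c\to\hat c-dr_{YY}.$$
The change $Y\to\mu_1(t)Y+\mu_0(t)$ fixes $a$ and $\hat c$, and sends $b$ to $\mu_1b+\mu_1'Y+\mu_0'$.

Take $r=\hat cY^2/(2d)$ to get $\hat c=0$. Since $b$ is affine in $Y$, we can then solve two linear ODEs for $\mu_1,\mu_0$ to get $b=0$. For the sheet $q=\phi+Q$ we now have
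$$B=dQ_{YY},\qquad A=a+dQ_Y^2-Q_t,$$
and $D$ acts on functions of $(Y,t)$ as $\partial_t-2dQ_Y\partial_Y$. Eq. (10) reduces to
$$d'Q_{YY}+d\,a_{YY}=0.$$
Here $Q_{YY}$ depends on $Y$ and $a_{YY}$ does not. So $d$ is constant and $a$ is affine in $Y$. A further $r$, affine in $Y$, removes $a$, and a translation of $Y$ restores $b=0$. After scaling $Y$,
$$a=b=\hat c=0,\qquad d=\epsilon. \tag{16}$$
Eq. (14) is now the KP equation in (8).

*Step 6: integration of (16).* Take $t_0$ in the present interval for the moment. Constants in $\phi$ and $Y$ can be absorbed into $U$. So at $t_0$ we may write $\phi=\frac14\mathbf y^{\mathsf T}M\mathbf y+\mathbf g^{\mathsf T}\mathbf y$ and $Y=\boldsymbol\ell^{\mathsf T}\mathbf y$.

The equations $a=b=0$ have the characteristics $\dot{\mathbf y}=-2G\nabla\phi$. Along them $\nabla\phi$ and $Y$ are constant, and $\dot\phi=-\langle\nabla\phi,\nabla\phi\rangle$. The characteristic starting at $\mathbf w$ is $\mathbf y=(I-\Gamma M)\mathbf w-2\Gamma\mathbf g$. This gives (7). Differentiating (7), we find
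$$L\phi=-\tfrac12(\ln\Delta)',\qquad \langle\nabla Y,\nabla Y\rangle=\big(\boldsymbol\ell^{\mathsf T}(I-\Gamma M)^{-1}\Gamma\boldsymbol\ell\big)'.$$
So $\hat c=0$ is equivalent to (5), and $d=\epsilon$ is equivalent to (6).

By analyticity, (5) and (6) hold on all of $J$. In particular $\Delta$ never vanishes, so $X$ and $Y$ extend analytically to $J$. Eqs. (16) and (8) extend with them, and the base point $t_0$ may then be moved anywhere in $J$. This proves (ii).

Conversely, (5)–(7) imply (16), and then (14) is the KP equation. ∎

## 3 Lump solutions of Eq. (2)

By a *lump* we mean a solution (3) in which $\xi=P_0$ is positive on $\mathbb R^3\times J$ and nonconstant in $x$. Its degree is arbitrary, so multi-lumps and higher-order lumps are included. Lumps of the KP equation are defined in the same way.

**Lemma 4.** *For a lump and real $\mathbf y,t$, let $S=\sum_j|\operatorname{Im}q_j|$, where the $q_j$ are the roots of $\xi$ in $x$. Then $S>0$ and $LS<0$. Moreover $\Sigma_t\ne\emptyset$ for every $t\in J$.*

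*Proof.* No root is real. So $S$ is positive, and it is real analytic because the sum of the roots in the upper half-plane is a contour integral. Put $\Lambda=\ln\xi$. Integrating (9) twice in $x$ gives
$$\Lambda_{xt}+c\Lambda_x+\Lambda_{xxxx}+6\Lambda_{xx}^2+L\Lambda=0. \tag{17}$$
There are no integration constants, since $\xi$ is monic and so every term tends to zero as $|x|\to\infty$.

Integrate (17) over $|x|\le r$ and let $r\to\infty$. The first three terms contribute nothing. On the dense set where the roots are locally analytic,
$$L\Lambda=-\sum_j\left(\frac{Lq_j}{x-q_j}+\frac{\langle\nabla q_j,\nabla q_j\rangle}{(x-q_j)^2}\right).$$
The integral of $1/(x-q_j)$ tends to $i\pi\operatorname{sgn}\operatorname{Im}q_j$, and
$$\sum_j(\operatorname{sgn}\operatorname{Im}q_j)\,q_j=iS. \tag{18}$$
Hence, on that set and by continuity everywhere,
$$\pi LS=-6\int_{\mathbb R}\Lambda_{xx}^2\,dx<0.$$

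Suppose $\Sigma_t=\emptyset$. Then the roots are entire functions of $\mathbf y$ of polynomial growth, so they are polynomials. Their differences have no zeros and are therefore constant. The two signs occur equally often in (18), so $S$ is constant. This contradicts $LS<0$. ∎

**Theorem 2.** *Eq. (2) has a lump if and only if (5) and (6) hold with $\epsilon=-1$ for some $M$ and $\boldsymbol\ell$. Its lumps are exactly the functions (8) in which $(M,\boldsymbol\ell)$ is such a pair, $\mathbf g$ is arbitrary, and $U$ is a lump of the KP-I equation ($\epsilon=-1$). No lump tends to zero in all three space directions.*

*Proof.* By Lemma 4 a lump is branched, so Theorem 1(i) applies. Since $\phi$ is real, $S$ depends only on $Y$ and $t$. Thus $d\,S_{YY}=LS<0$, which excludes the null case. If $d$ were positive, $S$ would be a positive, strictly concave function of $Y\in\mathbb R$. This is impossible, so $\epsilon=-1$. The function $F$ is a positive polynomial, monic in $X$, so $U$ is a KP-I lump.

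Conversely, every KP-I lump gives a lump of Eq. (2) by Theorem 1. One such lump [13] is $U=12(\ln F)_{XX}$ with
$$F=(X-3k^2T)^2+3k^2Y^2+k^{-2},\qquad k\in\mathbb R\setminus\{0\}. \tag{19}$$
Finally, $u$ is not identically zero, and it is constant along the unbounded curves on which $X$ and $Y$ are constant. ∎

The last statement extends the result of [6] in three space dimensions from quadratic functions to all degrees, and to variable coefficients. It concerns rational solutions only. Fully localized solitary waves of the three-dimensional KP-I equation do exist, by variational methods [14].

We now describe some solutions of (5) and (6), in the original variables.

**(I) Plane fronts.** For $M=0$ the conditions become
$$\alpha/\beta=\text{const},\qquad l_1^2\delta+l_2^2\varrho=-\beta. \tag{20}$$
The nonsingular solutions of [3] with $\beta\ne0$ have constraints of this form.

Every lump with quadratic $\xi$ belongs to this case. Indeed, the term of order $1/X$ in the analogue of (17) for KP-I shows that the sum of the roots of $F$ is affine in $Y$. The sum of the roots of $\xi$ differs from it by $2\phi$, and is affine in $\mathbf y$. So $\phi$ is affine and $M=0$.

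**(II) A curved front with $\alpha=\beta$.** Consider
$$(u_t+uu_x+u_{xxx})_x-t^{-2}u_{yy}+u_{zz}=0,\qquad t>0. \tag{21}$$
Condition (20) fails, so this equation has no quadratic lump. However, (5) and (6) hold with $t_0=1$, $M=-I$, $\boldsymbol\ell=(1,0)^{\mathsf T}$ and $\epsilon=-1$. For $\mathbf g=0$,
$$X=x+\frac{ty^2}{4}+\frac{z^2}{4t},\qquad Y=ty.$$
After a translation of $T$, Eq. (19) gives the quartic lump
$$u^{(II)}=12\,\partial_x^2\ln\left[\Big(x+\frac{ty^2}{4}+\frac{z^2}{4t}-3k^2t\Big)^2+3k^2t^2y^2+\frac1{k^2}\right].$$
Its crest has constant height $24k^2$ and lies on the parabola $y=0$, $x=3k^2t-z^2/(4t)$. As $t$ grows, the crest straightens and the lump narrows in $y$.

**(III) The general case.** Choose $\gamma,\delta,\varrho$ and $M,\boldsymbol\ell,\mathbf g$ freely, and define $Y$ by (7). On an interval around $t_0$ where $\Delta>0$ and $\beta\neq0$, conditions (5) and (6) with $\epsilon=-1$ are equivalent to
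$$\beta=-\delta Y_y^2-\varrho Y_z^2,\qquad \alpha=\text{const}\cdot\beta\sqrt\Delta. \tag{22}$$
This lists all equations (2) that have lumps.

Theorem 2 also proves nonexistence. By (22), there is no lump if $\beta\delta$ and $\beta\varrho$ are both positive at some time, as in Eq. (1). Negative signs are not sufficient. For $\alpha=\beta=1$ and $\delta=\varrho=-e^t$, Eq. (5) gives $\Delta=1$. Eq. (6) would then equate a polynomial in $e^t$ with $\epsilon(t-t_0)$. So this equation has no lump of any degree.

## 4 Interaction solutions between lumps and solitary waves

We now allow $n\ge1$ in (4), with $P_i\not\equiv0$, and consider two classes.

**(A)** $P_0$ is positive and nonconstant in $x$, and $\operatorname{Re}k_i>0$ for all $i$. This is the usual form of a solution with several lumps and several solitary waves.

**(B)** $P_0=\zeta^2+\varsigma^2+\mu(t)$, where $\zeta,\varsigma$ are real affine functions of $\mathbf x$ with independent gradients. The $P_i$ depend only on $t$, the $r_i$ are linear in $\mathbf y$, and the $k_i$ are real, of either sign. This is the test function of [3], with any number of exponentials.

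**Theorem 3.** *Every real solution in class (A) or (B) has the form (8), and the coefficients satisfy (5) and (6). In class (A), $\epsilon=-1$.*

*Proof.* We show that $\xi$ is branched and that the null case does not occur.

(A) Apply the phase shift with $\mathbf a=(-s,0,0)$ and let $s\to+\infty$. The shifted solutions tend to $P_0$ locally uniformly, so $P_0$ is a lump. By Lemmas 2 and 4, at a good time for $P_0$ the common zeros of $P_0$ and $\partial_xP_0$ form a nonempty curve. On a generic complex plane they give an isolated common zero. Such a zero persists under small holomorphic perturbations, hence for large $s$ and all nearby $t$. So $\xi$ is branched.

By Step 4 of the proof of Theorem 1, each term of $\xi$ is a function of $X,Y,t$. In particular $P_0$ is. The argument of Theorem 2, applied to $P_0$, gives $d<0$.

(B) Fix a generic time $t_1$. Rotating the pair $(\zeta,\varsigma)$, we may assume $\zeta_x=1$ and $\varsigma_x=0$. Put $E=\xi-P_0$. At time $t_1$, a phase shift replaces $E(\mathbf x)$ by $E(\mathbf x+\mathbf a)$.

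Choose $\mathbf b\in\mathbb C^3$ at which
$$\Theta:=\mu+E+\tfrac14E_x^2\ne0,\qquad 2+E_{xx}\ne0.$$
Neither function vanishes identically, because the terms with the largest $|k_i|$ cannot cancel. Next choose $\mathbf x$ with $\zeta=-\frac12E_x(\mathbf b)$ and $\varsigma=\pm\sqrt{-\Theta(\mathbf b)}$, and take $\mathbf a=\mathbf b-\mathbf x$. At $\mathbf x$, the shifted solution satisfies
$$\xi=\xi_x=0,\qquad \xi_{xx}\ne0.$$
Its derivative with respect to $\varsigma$, at fixed $\zeta$, is $2\varsigma+E_\varsigma(\mathbf b)$. This is nonzero for at least one choice of sign. By the implicit function theorem, the double zero persists for nearby $t$. So $\xi$ is branched, and we apply Theorem 1 with this shift and these times.

Near the double zero, two sheets $q_\pm$ meet. The Laurent coefficient $v_3$ on $q_+$ equals $24(q_+-q_-)^{-3}+O(1)$, so it is unbounded. In the null case, however, (12) would give $v_3=c-L\phi$, which depends on $t$ only. So the null case does not occur. ∎

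Conversely, suppose that (5) and (6) hold with $\epsilon=-1$. Known KP-I solutions then give interaction solutions on every admissible front.

**(IV) A lump and one or two solitary waves.** For $c_\pm\ge0$, take
$$\xi=(X-3k^2T)^2+3k^2Y^2+k^{-2}+k^2c_+c_-+c_+e^{k(X-k^2T)}+c_-e^{-k(X-k^2T)}. \tag{23}$$
This is the KP-I solution underlying the interactions in [3]. It satisfies $(D_XD_T+D_X^4-D_Y^2)\,\xi\cdot\xi=0$, as direct substitution shows. There is one solitary wave if exactly one of $c_\pm$ is nonzero, and there are two if both are. For $M\ne0$, the solitary waves lie on curved surfaces $X=\text{const}$. For Eq. (21) these are elliptic paraboloids.

**(V) Any numbers of lumps and solitary waves.** Put
$$\vartheta(\lambda)=\lambda X+i\sqrt3\,\lambda^2Y-4\lambda^3T.$$
Let the $\psi_j$ be finite linear combinations of $\lambda$-derivatives of $e^{\vartheta}$, taken at points with $\operatorname{Re}\lambda>0$. The Gram formula [15, Eqs. (3)–(4)], after rescaling, states that
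$$F=\det\left(C_{jk}+\int_{-\infty}^X\psi_j\bar\psi_k\,dX\right) \tag{24}$$
gives a KP-I solution $U=12(\ln F)_{XX}$ for every constant matrix $C$.

Take distinct $\lambda_1,\dots,\lambda_{N+N'}$ with positive real parts, complex constants $s_j$, and a diagonal matrix $C$. Set
$$\psi_j=(\partial_\lambda+s_j)e^{\vartheta}\big|_{\lambda_j},\quad C_{jj}=0\quad(j\le N),\qquad\qquad \psi_j=e^{\vartheta(\lambda_j)},\quad C_{jj}>0\quad(j>N).$$
The $\psi_j$ are linearly independent functions of $X$, so $F>0$. Divide $F$ by $\prod_{j\le N}|e^{\vartheta(\lambda_j)}|^2$ and by a positive constant, which does not change $U$. The result is in class (A), with $P_0$ of degree $2N$ in $x$. It describes $N$ lumps and $N'$ solitary waves. Together with Theorems 2 and 3, this proves the following.

**Corollary.** *The following are equivalent.*

1. *Eq. (2) has a lump.*
2. *Eq. (2) has a real solution in class (A).*
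3. *Eq. (2) has nonsingular solutions with $N$ lumps and $N'$ solitary waves, for all $N\ge1$ and $N'\ge0$.*
4. *Relations (5) and (6) hold with $\epsilon=-1$ for some $M$ and $\boldsymbol\ell$.*

## 5 Conclusion

We have determined when Eq. (2) has lumps, and what form they take. Relations (5) and (6) with $\epsilon=-1$ are necessary and sufficient. Every lump is a KP-I lump in the variables (7), and every interaction solution in class (A) or (B) is a KP solution in those variables. The constraints of [3] correspond to $M=0$. The case $M\ne0$ gives lumps and solitary waves on curved fronts, even for equations such as (21) that have no quadratic lump.

The results assume analytic coefficients, $\alpha\beta\ne0$, $\delta\varrho\not\equiv0$, and a polynomial part $P_0$ that is monic in $x$. Unbranched solutions, such as a single solitary wave, are not classified here. Listing the KP solutions themselves is a separate, two-dimensional problem.

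## References

1. N.A. Kudryashov, D.I. Sinelshchikov, Equation for the three-dimensional nonlinear waves in liquid with gas bubbles. Phys. Scr. 85, 025402 (2012).
2. G.-F. Deng, Y.-T. Gao, Integrability, solitons, periodic and travelling waves of a generalized (3+1)-dimensional variable-coefficient nonlinear-wave equation in liquid with gas bubbles. Eur. Phys. J. Plus 132 (2017), doi:10.1140/epjp/i2017-11515-8.
3. J.-G. Liu, W.-H. Zhu, Y. He, Y.-K. Wu, Interaction phenomena between lump and solitary wave of a generalized (3+1)-dimensional variable-coefficient nonlinear-wave equation in liquid with gas bubbles. Commun. Theor. Phys. 72(8) (2020); arXiv:1911.04893.
4. J.-G. Liu, W.-H. Zhu, Multiple rogue wave, breather wave and interaction solutions of a generalized (3+1)-dimensional variable-coefficient nonlinear wave equation. Nonlinear Dyn. 103, 1841–1850 (2021).
5. X. Zhou, O.A. İlhan, F. Zhou, S. Sutarto, J. Manafian, M. Abotaleb, Lump and interaction solutions to the (3+1)-dimensional variable-coefficient nonlinear wave equation with multidimensional binary Bell polynomials. J. Funct. Spaces 2021, 4550582 (2021).
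6. W.-X. Ma, Y. Zhou, Lump solutions to nonlinear partial differential equations via Hirota bilinear forms. J. Differential Equations 264, 2633–2659 (2018); arXiv:1607.06983.
7. H. Airault, H.P. McKean, J. Moser, Rational and elliptic solutions of the Korteweg–de Vries equation and a related many-body problem. Comm. Pure Appl. Math. 30, 95–148 (1977).
8. J. Weiss, M. Tabor, G. Carnevale, The Painlevé property for partial differential equations. J. Math. Phys. 24, 522–526 (1983).
9. A. Karasu-Kalkanlı, S. Sakovich, Singularity analysis of spherical Kadomtsev–Petviashvili equation. J. Phys. Soc. Jpn. 74, 505–507 (2005).
10. K. Jörgens, Über die Lösungen der Differentialgleichung $rt-s^2=1$. Math. Ann. 127, 130–134 (1954).
11. R.S. Johnson, Water waves and Korteweg–de Vries equations. J. Fluid Mech. 97, 701–719 (1980).
12. F. Güngör, P. Winternitz, Generalized Kadomtsev–Petviashvili equation with an infinite-dimensional symmetry algebra. J. Math. Anal. Appl. 276, 314–328 (2002).
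13. S.V. Manakov, V.E. Zakharov, L.A. Bordag, A.R. Its, V.B. Matveev, Two-dimensional solitons of the Kadomtsev–Petviashvili equation and their interaction. Phys. Lett. A 63, 205–206 (1977).
14. A. de Bouard, J.-C. Saut, Solitary waves of generalized Kadomtsev–Petviashvili equations. Ann. Inst. H. Poincaré Anal. Non Linéaire 14, 211–236 (1997).
15. C. Lester, A. Gelash, D. Zakharov, V. Zakharov, Lump chains in the KP-I equation. arXiv:2102.07038 (2021).
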